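\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\td}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\hom}{\mathrm{hom}}

\numberwithin{equation}{section}

\title[A short proof of the pointwise two-scale expansion]{A short proof of the pointwise two-scale expansion for parabolic equations with random coefficients}
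\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gu and Mourrat: in dimension at least $3$, the stationary corrector describes the first-order homogenization error of a random parabolic equation at every point. The argument rests on energy estimates, the spectral theorem and the Efron--Stein inequality, and it includes the construction of the stationary corrector. It needs no Green function estimate, no martingale central limit theorem and no second-order corrector. The remainder is controlled in mean square, uniformly in space and for times bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $d\ge3$, and let $\td a(x,\omega)$ be a stationary field of symmetric, uniformly elliptic matrices that depends locally on a Poisson point process. Given $f\in C_c^\infty(\R^d)$, consider the Cauchy problem
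\begin{equation}\label{e:eq}
\partial_t u_\eps=\tfrac12\nabla\cdot\big(\td a(x/\eps,\omega)\nabla u_\eps\big)\quad\text{on }\R_+\times\R^d,\qquad u_\eps(0,\cdot)=f,
\end{equation}
and let $u_\hom$ solve the same problem with the homogenized matrix $\bar A$ in place of $\td a$. Gu and Mourrat \cite{GM} proved that, for fixed $t>0$ and $x\in\R^d$,
\begin{equation}\label{e:intro}
u_\eps(t,x,\omega)=u_\hom(t,x)+\eps\nabla u_\hom(t,x)\cdot\td\phi(x/\eps,\omega)+o(\eps)
\end{equation}
in $L^1(\Omega)$, where $\td\phi$ is the stationary corrector. We prove \eqref{e:intro} under the same hypotheses, with the error measured in $L^2(\Omega)$. No result of quantitative homogenization is assumed.

\subsection{Context}

Qualitative stochastic homogenization goes back to Kozlov \cite{K} and to Papanicolaou and Varadhan \cite{PV}. The existence of a stationary corrector for $d\ge3$ is due to Gloria and Otto \cite{GO11,GO17}, who built on the use of spectral gap inequalities by Naddaf and Spencer \cite{NS}.

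The proof of \eqref{e:intro} in \cite{GM} follows the diffusion in the random environment. It starts from the corrector bounds of \cite{GO17} and the annealed bounds on two derivatives of the Green function from \cite{GlM}. From these it derives correlation estimates, and then variance decay for the environment seen from the particle. Two quantitative martingale central limit theorems and a second corrector equation identify a possible bias of order $\eps$, whose coefficient is finally shown to vanish.

Later proofs of expansions of this type use second-order correctors. Gu \cite{Gu} treats elliptic equations on the lattice, in a norm averaged over space, again through Green function estimates. Bella, Fehrman, Fischer and Otto \cite{BFFO} treat elliptic equations under a logarithmic Sobolev inequality, using a large-scale Calder\'on--Zygmund theory; see also \cite{DO}. These works give rates or higher-order terms, which we do not seek.

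\subsection{The spectral approach}

A Fourier transform in the slow variable reduces \eqref{e:intro} to the statement that, for a fixed frequency $\xi$,
\[
e^{-tL_\eps/2}1=e^{-t\,\xi\cdot\bar A\xi/2}\,(1+i\eps\phi_\xi)+o(\eps)\quad\text{in }L^2(\Omega),
\]
where $L_\eps$ is a non-negative self-adjoint operator. The function $1+i\eps\phi_\xi$ is an approximate eigenvector of $L_\eps$, with a residual of order $\eps$. By the spectral theorem, the norm of the error is obtained by pairing this residual with a test function. Since the factor $\eps$ is already there, it suffices to know the \emph{weak limit} of the test function, and the pairing of the limits is zero.

This uses randomness through two facts only: the corrector is square integrable, and its centered flux is the divergence of a square integrable field. Both follow if spatial averages of the gradient and of the flux on scale $r$ fluctuate by at most $r^{-\gamma}$, for some $\gamma>1$. The optimal exponent is $d/2$, so we can afford to lose a little. We obtain $\gamma=2d/5$ from the Efron--Stein inequality and the energy estimate alone, by bounding the row sums and the column sums of a sensitivity kernel.

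\subsection{Other relevant work}

Several ingredients are borrowed. The Fourier representation is the stationary Floquet--Bloch transform; for it and for approximate Bloch waves, see \cite{BG,DGS}, and \cite{BS} in the periodic case. Lemma~\ref{l:weak} is the usual compactness argument of qualitative homogenization \cite{PV,BMW}. The field $S_\xi$ below plays the role of the flux corrector of \cite{GNO}, and the final cancellation is a form of the one found in \cite{GM} and in \cite[Section~2]{BFFO}. A related Hilbert space argument in \cite{DGJ} gives resolvent estimates of order $\eps$, taking bounds on spatial averages as input.

In Section~\ref{s:cor}, the way the moment estimate is closed comes from \cite{GO11,GO15}, and the use of a dual equation to compute sensitivities is standard \cite{GNO,JO}. The combination of H\"older's inequality with stationarity was used for the discrete Green function by Marahrens and Otto \cite{MO}; see also \cite[Section~2.3.2]{Gu}. Our contribution consists of two shortcuts. Applying this last device to convolutions removes the need for regularity theory (Lemma~\ref{l:av}), and passing to the weak limit in the test function removes the second-order corrector (Proposition~\ref{p:rem}).

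\subsection{Organization and notation}

Section~\ref{s:ass} contains the hypotheses and the statements, and Section~\ref{s:fourier} the Fourier representation. The corrector is constructed in Section~\ref{s:cor}. The parabolic theorem is proved in Section~\ref{s:rem}, which uses from Section~\ref{s:cor} only the statement of Proposition~\ref{p:cor}. The elliptic theorem is deduced in Section~\ref{s:ell}.

The symbol $\les$ hides a constant that depends only on $d$ and on the constants in the hypotheses on $a$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and that of $L^p(\R^d)$ is $\|\cdot\|_{L^p}$. We set $\la u,v\ra=\E\{u\cdot\bar v\}$ and $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}\,dx$.

\section{Assumptions and main results}\label{s:ass}

The setting is that of \cite{GM}. Let $(\Omega,\mathcal F,\P)$ be the canonical space of a Poisson point process on $\mathcal M\times\R^d$ with intensity $d\mu\,dx$, where $\mu$ is a $\sigma$-finite measure on a metric space $\mathcal M$. The translations $\tau_x$ of configurations preserve $\P$ and act ergodically. The operators $T_xv=v\circ\tau_{-x}$ form a strongly continuous unitary group on $L^2(\Omega)$. We denote its generators by $D=(D_1,\dots,D_d)$ and their common domain by $H^1(\Omega)$.

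To a random variable $v$ we associate the stationary field $\td v(x)=T_xv$. If $v\in H^1(\Omega)$, then almost surely $\td v\in H^1_{\mathrm{loc}}(\R^d)$ and $\nabla\td v=\widetilde{Dv}$, so $D$ obeys the usual chain rule. Moreover $\|T_yv-v\|\le|y|\,\|Dv\|$, and by ergodicity $Dv=0$ only for constant $v$.

The coefficient $a:\Omega\to\R^{d\times d}$ satisfies the following, for some constant $\Lambda$.
\begin{enumerate}
\item The matrix $a$ is symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$. The field $\td a$ is $C^2$ in $x$, with first and second derivatives bounded by $\Lambda$.
\item The matrix $\td a(x)$ depends only on the points of $\omega$ within distance $\Lambda$ of $x$.
\end{enumerate}

The \emph{stationary corrector} in the direction $\xi\in\R^d$ is the centered $\phi_\xi\in H^1(\Omega)$ such that
\begin{equation}\label{e:cor}
\la a(\xi+D\phi_\xi),Dv\ra=0\qquad\text{for all }v\in H^1(\Omega).
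\end{equation}
Its existence is part of Proposition~\ref{p:cor}. It is unique by ellipticity and ergodicity, hence linear in $\xi$, and we set $\phi=(\phi_{e_1},\dots,\phi_{e_d})$. The symmetric matrix $\bar A$ is defined by
\[
\sigma_\xi^2:=\xi\cdot\bar A\xi=\E\{(\xi+D\phi_\xi)\cdot a(\xi+D\phi_\xi)\}=\E\{\xi\cdot a(\xi+D\phi_\xi)\}.
\]
As usual, $|\xi|^2\les\sigma_\xi^2\les|\xi|^2$. We let $u_\eps$ be the bounded solution of \eqref{e:eq}. It is continuous, and it coincides with the solution given by the semigroup on $L^2(\R^d)$.

\begin{thm}\label{t:main}
Let $d\ge3$ and $f\in C_c^\infty(\R^d)$, and define $C_\eps(t,x)$ by
\[
u_\eps(t,x,\omega)-u_\hom(t,x)=\eps\nabla u_\hom(t,x)\cdot\phi(\tau_{-x/\eps}\omega)+\eps\,C_\eps(t,x).
\]
Then $\|C_\eps(t,x)\|\les\int|\xi|\,|\hat f(\xi)|\,d\xi$ for all $\eps,t,x$, and for every $t_0>0$,
\[
\lim_{\eps\to0}\ \sup_{t\ge t_0,\ x\in\R^d}\|C_\eps(t,x)\|=0.
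\]
\end{thm}

\begin{rem}
In particular, $C_\eps(t,x)\to0$ in $L^1(\Omega)$ for every $t>0$ and $x\in\R^d$, which is \cite[Theorem~2.1]{GM}. The initial time has to be excluded, since $C_\eps(0,x)=-\nabla f(x)\cdot\td\phi(x/\eps)$.
\end{rem}

Let $U_\eps$ be the bounded solution of $U_\eps-\frac12\nabla\cdot(\td a(x/\eps)\nabla U_\eps)=f$ on $\R^d$, and let $U_\hom$ be its analogue for $\bar A$.

\begin{thm}\label{t:ell}
Under the same hypotheses,
\[
\sup_{x\in\R^d}\big\|U_\eps(x)-U_\hom(x)-\eps\nabla U_\hom(x)\cdot\td\phi(x/\eps)\big\|=o(\eps).
\]
\end{thm}

\section{Plane waves in random environments}\label{s:fourier}

For $\eps>0$ and $\xi\in\R^d$, set $\nabla_\eps=\eps^{-1}D+i\xi$. The form $\la a\nabla_\eps u,\nabla_\eps v\ra$ on $H^1(\Omega)$ is Hermitian, non-negative and closed. It defines a non-negative self-adjoint operator $L_{\eps,\xi}$ on the complex space $L^2(\Omega)$.

\begin{lem}\label{l:fourier}
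For all $t\ge0$ and $x\in\R^d$, we have in $L^2(\Omega)$
\begin{equation}\label{e:fourier}
u_\eps(t,x)=\frac1{(2\pi)^d}\int_{\R^d}\hat f(\xi)\,e^{i\xi\cdot x}\,T_{x/\eps}\,e^{-tL_{\eps,\xi}/2}1\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
By Plancherel's theorem,
\[
\mathcal Uu(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-i\xi\cdot x}\,T_{-x/\eps}\,u(x)\,dx
\]
defines a unitary operator on $L^2(\R^d;L^2(\Omega))$. It turns multiplication by $\td a(x/\eps)$ into multiplication by $a$. It turns the translation $u\mapsto u(\cdot+y)$ into $e^{i\xi\cdot y}T_{y/\eps}$, and therefore the generator $\nabla$ into $\nabla_\eps$, domains included. Thus it identifies the closed forms
\[
\E\int\td a(x/\eps)\nabla u\cdot\nabla\bar u\,dx\qquad\text{and}\qquad\int\la a\nabla_\eps v(\xi),\nabla_\eps v(\xi)\ra\,d\xi,
\]
and hence their semigroups. The resolvent, and so the semigroup, acts on each $\omega$ separately for the first form, and on each $\xi$ separately for the second. As $f$ is deterministic, $\mathcal Uf(\xi)=(2\pi)^{-d/2}\hat f(\xi)\,1$, and inverting $\mathcal U$ gives \eqref{e:fourier} for almost every $x$. By dominated convergence, both sides are continuous functions of $x$ with values in $L^2(\Omega)$.
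\end{proof}

\section{Properties of the corrector and of its flux}\label{s:cor}

The goal of this section is the following.

\begin{prop}\label{p:cor}
The stationary corrector exists, and $\|\phi_\xi\|\les|\xi|$. Moreover, there is a real vector field $S_\xi\in L^2(\Omega)^d$ with $\|S_\xi\|\les|\xi|^2$ such that
\begin{equation}\label{e:S}
\la\xi\cdot a(\xi+D\phi_\xi)-\sigma_\xi^2,\,v\ra=\la S_\xi,Dv\ra\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
\end{prop}

By homogeneity we take $|\xi|=1$. All functions in this section are real.

We first recall the Efron--Stein inequality. The restrictions of $\omega$ to the cubes $z+[0,1)^d$, $z\in\Z^d$, are independent. Let $\omega'$ be an independent copy of $\omega$, and let $\omega^z$ be equal to $\omega'$ in the cube at $z$ and to $\omega$ elsewhere. For any function $F$ of $\omega$, write $F^z=F(\omega^z)$. If $F$ is a bounded random variable, then
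\begin{equation}\label{e:ES}
\E\big\{|F-\E F|^{10}\big\}\les\E\Big\{\Big(\sum_{z\in\Z^d}|F^z-F|^2\Big)^5\Big\}.
\end{equation}
For functions of finitely many independent variables, this is \cite[Theorem~2]{BBLM} with exponent $10$, combined with Jensen's inequality. The general case follows by conditioning on finitely many cubes and passing to the limit. Note that $\td a^z=\td a$ outside the ball $B_z$ of center $z$ and radius $\Lambda+\sqrt d$.

For $\lambda\in(0,1]$, the Lax--Milgram theorem provides $\varphi=\varphi_\lambda\in H^1(\Omega)$ with
\begin{equation}\label{e:mass}
\lambda\la\varphi,v\ra+\la a(\xi+D\varphi),Dv\ra=0\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The choices $v=1$ and $v=\varphi$ give $\E\varphi=0$ and $\|D\varphi\|\les1$. With $\kappa=\|D\cdot a\xi\|_\infty\les1$, the choices $v=(\pm\varphi-\kappa/\lambda)_+$ give the maximum principle $\lambda|\varphi|\le\kappa$. Almost surely, $\td\varphi$ is thus a bounded weak solution of
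\[
\lambda\td\varphi-\nabla\cdot\td a(\xi+\nabla\td\varphi)=0\quad\text{on }\R^d,
\]
and $|\nabla\cdot\td a\nabla\td\varphi|\le2\kappa$. By Caccioppoli's inequality, with $2B_z$ the ball of doubled radius,
\begin{equation}\label{e:cacc}
\int_{B_z}|\nabla\td\varphi|^2\les1+\int_{2B_z}|\td\varphi-c|^2\qquad\text{for all }z\in\Z^d,\ c\in\R.
\end{equation}
In particular, for fixed $\lambda$, the left side is bounded uniformly in $z$ and $\omega$. We will bound the two finite quantities
\[
N=\|\varphi\|_{10},\qquad M=\Big\|1+\int_{B_0}|\nabla\td\varphi|^2\Big\|_5^{1/2}
\]
in terms of each other, with constants independent of $\lambda$.

\begin{lem}\label{l:small}
We have $\|T_y\varphi-\varphi\|_{10}\les|y|^{1/5}N^{4/5}$ for all $y\in\R^d$, and $M\les1+N^{4/5}$.
\end{lem}

\begin{proof}
Taking $v=\varphi^9$ in \eqref{e:mass} gives $\E\{\varphi^8|D\varphi|^2\}\les\E\{\varphi^8\}$, whence $\|D(\varphi^5)\|\les N^4$. Since $|r-s|^5\le16|r^5-s^5|$ for real $r$ and $s$,
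\[
\|T_y\varphi-\varphi\|_{10}^5\le16\,\|T_y(\varphi^5)-\varphi^5\|\les|y|\,N^4 .
\]
Next, \eqref{e:cacc} with $c=\varphi(\omega)$ and Minkowski's inequality give
\[
M^2\les1+\int_{2B_0}\|T_y\varphi-\varphi\|_{10}^2\,dy\les1+N^{8/5}.\qedhere
\]
\end{proof}

The next lemma handles the gradient and the flux at once.

\begin{lem}\label{l:av}
Let $b$ be one of $e_1,\dots,e_d,a\xi$, and let $J=b\cdot(\xi+D\varphi)$. For every Schwartz function $g$ with $\int g=0$,
\[
\|(g*\td J)(0)\|_{10}\les\|g\|_{L^2}^{4/5}\,\|g\|_{L^1}^{1/5}\,M .
\]
\end{lem}

\begin{proof}
The field $F=g*\td J$ is stationary, centered and bounded. Define
\[
Y_z=1+\int_{B_z}|\nabla\td\varphi^z|^2,\qquad K(x,z)=\frac{|F^z(x)-F(x)|^2}{Y_z}.
\]
We claim that, almost surely,
\begin{equation}\label{e:schur}
\int_{\R^d}K(x,z)\,dx\les\|g\|_{L^1}^2,\qquad\sum_{z\in\Z^d}K(x,z)\les\|g\|_{L^2}^2 .
\end{equation}

The difference $w=\td\varphi^z-\td\varphi$ satisfies
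\begin{equation}\label{e:w}
\lambda w-\nabla\cdot\td a\nabla w=\nabla\cdot h,\qquad\td J^z-\td J=\td b\cdot\nabla w+k,
\end{equation}
where $h=(\td a^z-\td a)(\xi+\nabla\td\varphi^z)$ and $k=(\td b^z-\td b)\cdot(\xi+\nabla\td\varphi^z)$. Both $h$ and $k$ vanish outside $B_z$, and $\|h\|_{L^2}^2+\|k\|_{L^2}^2\les Y_z$. As $w$ is bounded in $H^1$ of unit balls, we may test its equation against $e^{-\delta|\cdot|}w$. For $\delta$ small compared with $\sqrt\lambda$, this gives
\[
\int e^{-\delta|\cdot|}\big(\lambda w^2+|\nabla w|^2\big)\les Y_z.
\]
Letting $\delta\to0$, we find $w\in H^1(\R^d)$ and $\|\td J^z-\td J\|_{L^2}^2\les Y_z$. The first bound in \eqref{e:schur} now follows from Young's convolution inequality.

For the second, fix $x$, write $g_x=g(x-\cdot)$, and let $v\in H^1(\R^d)$ solve
\[
\lambda v-\nabla\cdot\td a\nabla v=\nabla\cdot(g_x\td b).
\]
Then $\|\nabla v\|_{L^2}\les\|g\|_{L^2}$, and $v$ does not depend on $z$. Testing this equation against $w$, and that of $w$ against $v$, shows that $\int g_x\td b\cdot\nabla w=\int h\cdot\nabla v$. Hence
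\[
F^z(x)-F(x)=\int_{B_z}\big(h\cdot\nabla v+g_xk\big),\qquad\text{so that}\qquad K(x,z)\les\int_{B_z}\big(|\nabla v|^2+g_x^2\big).
\]
The balls $B_z$ have bounded overlap, so summing over $z$ completes the proof of \eqref{e:schur}.

By \eqref{e:ES}, H\"older's inequality in $z$ and the second bound in \eqref{e:schur},
\[
\E\{F(x)^{10}\}\les\E\Big\{\Big(\sum_zK(x,z)Y_z\Big)^5\Big\}\les\|g\|_{L^2}^8\sum_z\E\{K(x,z)Y_z^5\}.
\]
The left side is independent of $x$. On the right, translating $(\omega,\omega')$ by $z$ shows that $\E\{K(x,z)Y_z^5\}=\E\{K(x-z,0)Y_0^5\}$. We integrate over $x\in[0,1)^d$ and use the first bound in \eqref{e:schur}:
\[
\E\{F(0)^{10}\}\les\|g\|_{L^2}^8\,\E\Big\{Y_0^5\int_{\R^d}K(x,0)\,dx\Big\}\les\|g\|_{L^2}^8\,\|g\|_{L^1}^2\,\E\{Y_0^5\}.
\]
Finally, $\E\{Y_0^5\}=M^{10}$ because $\omega^0$ has the law of $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cor}]
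Let $q_s$ be the kernel of $e^{s\Delta}$ on $\R^d$, and let $P_sv=(q_s*\td v)(0)$. Then $\partial_sP_s=D\cdot DP_s$, and by ergodicity $P_sv\to\E v$ in $L^2(\Omega)$ as $s\to\infty$. Since $\|\nabla q_s\|_{L^1}\les s^{-1/2}$ and $\|\nabla q_s\|_{L^2}\les s^{-1/2-d/4}$, Lemma~\ref{l:av} with $g=\partial_jq_s$ gives
\begin{equation}\label{e:decay}
\|DP_sJ\|_{10}\les s^{-\frac12-\frac d5}\,M .
\end{equation}
This is integrable at infinity because $d\ge3$.

Take first $b=e_j$, so that $J=\xi_j+D_j\varphi$. From $P_1\varphi=-\sum_j\int_1^\infty D_jP_sD_j\varphi\,ds$ we get $\|P_1\varphi\|_{10}\les M$. Together with Lemma~\ref{l:small}, this yields
\[
N\le\|P_1\varphi\|_{10}+\int q_1(y)\,\|T_y\varphi-\varphi\|_{10}\,dy\les1+N^{4/5}.
\]
As $N$ is finite, we conclude that $N\les1$, and then that $M\les1$.

Now take $b=a\xi$, so that $J=\xi\cdot a(\xi+D\varphi)$, and set $S^\lambda=\int_0^\infty DP_sJ\,ds$. Using $\|DP_sJ\|\les s^{-1/2}\|J\|$ for $s\le1$ and \eqref{e:decay} for $s\ge1$, we get $\|S^\lambda\|\les1$. For $v\in H^1(\Omega)$,
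\begin{equation}\label{e:Slambda}
\la J-\E J,v\ra=-\int_0^\infty\partial_s\la P_sJ,v\ra\,ds=\la S^\lambda,Dv\ra.
\end{equation}
Along a sequence $\lambda\to0$, the functions $\varphi_\lambda$ converge weakly in $H^1(\Omega)$ to some centered $\phi_\xi$, and the fields $S^\lambda$ converge weakly in $L^2(\Omega)^d$ to some $S_\xi$. The bounds persist, and \eqref{e:mass} and \eqref{e:Slambda} become \eqref{e:cor} and \eqref{e:S}.
\end{proof}

\section{An analysis of the remainder}\label{s:rem}

Define
\[
r_\eps(t,\xi)=\eps^{-1}\Big(e^{-tL_{\eps,\xi}/2}1-e^{-t\sigma_\xi^2/2}\,(1+i\eps\phi_\xi)\Big).
\]
The Fourier transform of $u_\hom(t,\cdot)$ is $e^{-t\sigma_\xi^2/2}\hat f(\xi)$, and $\phi_\xi=\xi\cdot\phi$. So Lemma~\ref{l:fourier} gives
\[
C_\eps(t,x)=\frac1{(2\pi)^d}\int\hat f(\xi)\,e^{i\xi\cdot x}\,T_{x/\eps}\,r_\eps(t,\xi)\,d\xi,
\qquad
\|C_\eps(t,x)\|\le\int|\hat f(\xi)|\,\|r_\eps(t,\xi)\|\,d\xi .
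\]
By dominated convergence, Theorem~\ref{t:main} is a consequence of the following.

\begin{prop}\label{p:rem}
Let $\xi\ne0$. Then $\|r_\eps(t,\xi)\|\les|\xi|$ for all $\eps>0$ and $t\ge0$. For every $t_0>0$, we have $\sup_{t\ge t_0}\|r_\eps(t,\xi)\|\to0$ as $\eps\to0$.
\end{prop}

From now on $\xi$ is fixed, and we write $L_\eps,\phi,\sigma,S$ for $L_{\eps,\xi},\phi_\xi,\sigma_\xi,S_\xi$. By ellipticity, every $v$ in the domain of $L_\eps$ satisfies
\begin{equation}\label{e:energy}
\|\eps^{-1}Dv\|\les\|L_\eps v\|^{1/2}\|v\|^{1/2}+|\xi|\,\|v\|.
\end{equation}
We first identify the weak limits of test functions.

\begin{lem}\label{l:weak}
Suppose that $\|v_\eps\|+\|L_\eps v_\eps\|$ is bounded along a sequence $\eps\to0$. Then there is $c\in\mathbb C$ such that, along a subsequence and weakly in $L^2(\Omega)$,
\[
v_\eps\rightharpoonup c,\qquad\eps^{-1}Dv_\eps\rightharpoonup ic\,D\phi .
\]
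\end{lem}

\begin{proof}
By \eqref{e:energy}, we may assume that $v_\eps$ and $\eps^{-1}Dv_\eps$ have weak limits $c$ and $G$. Since $Dv_\eps\to0$, we have $Dc=0$, so $c$ is a constant. For $\zeta\in H^1(\Omega)$,
\[
\la a\nabla_\eps v_\eps,\,D\zeta+i\eps\xi\zeta\ra=\eps\la L_\eps v_\eps,\zeta\ra\to0,
\]
whence $\la a(G+ic\xi),D\zeta\ra=0$. Subtracting $ic$ times \eqref{e:cor} gives $\la a(G-icD\phi),D\zeta\ra=0$. Now $G-icD\phi$ is itself a weak limit of gradients, so it vanishes by ellipticity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rem}]
Let $w_\eps=1+i\eps\phi$, so that $\nabla_\eps w_\eps=i(\xi+D\phi)-\eps\phi\,\xi$. For $v$ in the domain of $L_\eps$, we expand $\la a\nabla_\eps w_\eps,\nabla_\eps v\ra$. The term of order $\eps^{-1}$ vanishes by \eqref{e:cor}, which leaves
\[
\la w_\eps,L_\eps v\ra=\la\xi\cdot a(\xi+D\phi),v\ra-\la\phi\,a\xi,Dv\ra+i\eps\la(\xi\cdot a\xi)\,\phi,v\ra.
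\]
Subtracting $\sigma^2\la w_\eps,v\ra$ and using \eqref{e:S}, we obtain
\begin{equation}\label{e:res}
\eps^{-1}\la w_\eps,(L_\eps-\sigma^2)v\ra=\la S-\phi\,a\xi,\,\eps^{-1}Dv\ra+i\la(\xi\cdot a\xi-\sigma^2)\phi,\,v\ra.
\end{equation}

To use this identity, write
\[
r_\eps=\eps^{-1}\big(e^{-tL_\eps/2}-e^{-t\sigma^2/2}\big)w_\eps-i\,e^{-tL_\eps/2}\phi,
\]
and introduce the continuous function
\[
m(s)=\frac{e^{-ts/2}-e^{-t\sigma^2/2}}{s-\sigma^2},\qquad s\ge0.
\]
Choose a unit vector $\theta_\eps\in L^2(\Omega)$ with $\|r_\eps\|=\la r_\eps,\theta_\eps\ra$, and set $v_\eps=m(L_\eps)\theta_\eps$ and $v_\eps'=e^{-tL_\eps/2}\theta_\eps$. By convexity of the exponential, $|m(s)|\le1/\max(s,\sigma^2)$. The spectral theorem and \eqref{e:energy} therefore give
\begin{equation}\label{e:bounds}
\begin{gathered}
\|v_\eps\|\les|\xi|^{-2},\qquad\|L_\eps v_\eps\|\le1,\qquad\|\eps^{-1}Dv_\eps\|\les|\xi|^{-1},\\
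\|v'_\eps\|\le1,\qquad t\,\|L_\eps v_\eps'\|\le1.
\end{gathered}
\end{equation}
Since $(L_\eps-\sigma^2)v_\eps=(e^{-tL_\eps/2}-e^{-t\sigma^2/2})\theta_\eps$, self-adjointness and \eqref{e:res} yield
\begin{equation}\label{e:key}
\|r_\eps\|=\la S-\phi\,a\xi,\,\eps^{-1}Dv_\eps\ra+i\la(\xi\cdot a\xi-\sigma^2)\phi,\,v_\eps\ra-i\la\phi,v_\eps'\ra.
\end{equation}
By Proposition~\ref{p:cor} and \eqref{e:bounds}, each of the three terms is $\les|\xi|$ in absolute value. This proves the first claim.

For the second, take any sequence $\eps\to0$ and any times $t=t_\eps\ge t_0$. It suffices to find a subsequence along which $\|r_\eps\|\to0$. By \eqref{e:bounds}, Lemma~\ref{l:weak} applies to both $v_\eps$ and $v_\eps'$; call the limiting constants $c$ and $c'$. In each term of \eqref{e:key}, the first argument is a fixed square integrable function, so we can pass to the limit. The last term tends to $-i\bar c'\,\E\phi=0$. Since $a$ is symmetric, the sum of the first two tends to
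\[
i\bar c\,\Big(\la\xi\cdot a(\xi+D\phi)-\sigma^2,\,\phi\ra-\la S,D\phi\ra\Big),
\]
which is zero by \eqref{e:S} with $v=\phi$. This proves the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

\section{Results on elliptic equations}\label{s:ell}

We have $U_\eps=\int_0^\infty e^{-t}u_\eps(t)\,dt$ and $U_\hom=\int_0^\infty e^{-t}u_\hom(t)\,dt$. The supremum in Theorem~\ref{t:ell} is therefore at most
\[
\eps\int_0^\infty e^{-t}\sup_{x\in\R^d}\|C_\eps(t,x)\|\,dt.
\]
By Theorem~\ref{t:main} and dominated convergence, the integral tends to $0$. This proves Theorem~\ref{t:ell}.

\end{document}
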